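\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\title{Kadanoff Sand Piles: where the waves begin,\\ and what comes before}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Kadanoff Sand Pile Model, a stack of $N$ grains spreads along a half-line, $p$ grains at a time, until it is stable. Perrot and R\'emila proved that the resulting fixed point is made of regular waves from some column in $\O(\log N)$ onwards. The columns before it look disordered.

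We determine the length of this initial segment for all $N$ and all $p\ge2$. Up to an additive error of $14p$, it equals $\log(1+N/p^3)/\log r$, where $r$ is the least modulus of a root of $x^{p-1}+2x^{p-2}+\dots+p$. We then describe its content: for almost all $N$, its patterns occur with the frequencies of an explicit random process of entropy $\log p$. This second result needs the polynomial to be irreducible, as Filaseta conjectured in 1986. We prove that conjecture for every $p$.

\medskip
\noindent\textbf{Keywords.} Sand pile model, fixed point, numeration system, equidistribution, irreducible polynomial.
\end{abstract}

\section{Introduction}

\subsection{Framework}

A local rule can produce order in one region and apparent disorder in the next, and one would like to know where the border lies and whether the disorder is real. Sand piles, which go back to Bak, Tang and Wiesenfeld \cite{BTW}, are a convenient place to ask both questions. We consider the one-dimensional model of Kadanoff {\em et al.}\ \cite{KNWZ}, in which $p$ grains fall at each step. For $p=1$ the fixed points have a closed form \cite{GK}.

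For larger $p$, the reference results are those of Perrot and R\'emila. They showed that the fixed point with $N$ grains becomes wavy after $\O(\log N)$ columns, for $p=2$ in \cite{PRaval} and for every fixed $p$ in \cite{PR}; see also \cite{PRlatin,PRstrong}. They later extended their approach to other decreasing rules \cite{PRdec}. The method is designed to work without any information on the initial segment. To our knowledge, neither the asymptotic length of that segment for general $p$, nor its statistics, have been determined.

We read the fixed point as a sequence of digits in an algebraic base. The idea of evaluating a configuration at a root of the firing rule is used by Borodin {\em et al.}\ \cite{Borodin} for a nearest-neighbour game, where the base is rational. In our setting a wave has value zero, so the initial segment alone must represent a number of order $N$. This bounds its length from below. A quantitative study of the averaging system of \cite{PR} gives the matching upper bound (section \ref{s:waves}). The distribution of the digits is found in section \ref{s:before}, using an irreducibility theorem proved in appendix \ref{a:irr}.

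\subsection{Definition of the model}

Let $p\ge2$. Column $i\ge0$ holds $h_i$ grains and has {\em slope} $b_i=h_i-h_{i+1}$. If $b_i>p$, column $i$ may be {\em fired}: it gives one grain to each of the columns $i+1,\dots,i+p$. Starting from $N\ge1$ grains on column $0$, every maximal sequence of firings ends in the same fixed point \cite{GMP}.

From now on $h_i$ and $b_i$ refer to this fixed point, and $\pi(N)=b_0b_1b_2\cdots$ is regarded as a word on $\{0,\dots,p\}$. It ends with $0^\omega$, an infinite run of zeros. A {\em wave} is the word $W=p\,(p-1)\cdots2\,1$. We study
$$L=L(N)=\min\{n\ge0 : b_nb_{n+1}\cdots\in W^*[0]\,W^*0^\omega\},$$
where $[0]$ is an optional letter $0$. The {\em initial segment} is $b_0\cdots b_{L-1}$. The main theorem of \cite{PR} states that $L(N)=\O(\log N)$ for fixed $p$.

\subsection{Chip firing and least action}

The {\em shot vector} $(a_n)_{n\ge0}$ counts the firings of each column. With the convention $a_{-p}=N$ and $a_n=0$ for $-p<n<0$, we have
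\begin{equation}\label{eq:shot}
b_n=a_{n-p}-(p+1)a_n+pa_{n+1}\quad(n\ge0),\qquad h_0=N-pa_0 .
\end{equation}
The slopes form a chip firing game, so they obey the {\em least action principle} \cite{FLP}: if non-negative integers $c_n$, extended by the same convention, satisfy $c_{n-p}-(p+1)c_n+pc_{n+1}\le p$ for all $n\ge0$, then $a_n\le c_n$ for all $n$. Indeed, consider the first time that some column $n$ is about to fire more than $c_n$ times. Its slope is then at most $c_{n-p}-(p+1)c_n+pc_{n+1}\le p$, so it cannot fire.

\subsection{Objectives of the paper}

Logarithms are natural. Let
$$S(x)=p+(p-1)x+\dots+2x^{p-2}+x^{p-1},$$
let $r=r_p$ be the least modulus of a complex root of $S$, and put
$$\ell=\frac{\log(1+N/p^3)}{\log r}.$$
We always have $r>1$; for instance $r_2=2$ and $r_3=\sqrt3$.

\begin{theorem}\label{t:onset}
For all $p\ge2$ and $N\ge1$,
$$\ell\ \le\ L(N)\ \le\ \ell+14p .$$
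In particular, $L(N)=\log N/\log r+\O(1)$ for fixed $p$.
\end{theorem}

Next we locate the waves and the optional zero. Let $H(k)$ be the sum of the first $k$ terms of the periodic sequence $1,2,\dots,p,1,2,\dots$, and let $T(m)=H(1)+\dots+H(m)$. Write $N=T(m)+R$ with $0\le R<H(m+1)$, and put $E=p(\ell+14p)^2$. Call $N$ {\em generic} if $E<R<H(m+1)-E$. For fixed $p$, only $\O(\sqrt X\log^2X)$ integers up to $X$ are not generic.

\begin{theorem}\label{t:tail}
If $N$ is generic, the fixed point has exactly $m+1$ non-empty columns, and
$$b_Lb_{L+1}\cdots\in W^*\,0\,W^y\,0^\omega\quad\text{with}\quad y\ge1,\quad \Big|\tfrac{p(p+1)}2\,y-R\Big|\le E .$$
For fixed $p$ and all $N\ge2$, there are $2\sqrt{N/(p+1)}+\O(1)$ non-empty columns, and $h_0=\sqrt{(p+1)N}+\O(\log N)$.
\end{theorem}

To describe the initial segment, draw a random {\em block} as follows. Choose a length $j$ uniformly in $\{1,\dots,p\}$. Write the letter $p$, followed by $j-1$ independent uniform letters from $\{0,\dots,p-1\}$. Concatenate independent blocks, and let $\mu(w)$ be the probability of reading the word $w$ at a given place in the stationary version of this process. Each block of length $j$ has probability $p^{-j}$, so the entropy is $\log p$ per letter. This is the Parry measure \cite{Parry} on sequences with no $p$ consecutive letters smaller than $p$.

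\begin{theorem}\label{t:normal}
Fix $p\ge2$, a finite word $w$ and $\varepsilon>0$. For all $N$ outside a set of natural density zero,
$$\left|\frac{\text{number of occurrences of $w$ in }b_0\cdots b_{L(N)-1}}{L(N)}-\mu(w)\right|\le\varepsilon .$$
In particular, the slope $p$ has limiting frequency $\frac2{p+1}$ in the initial segment, and each other slope has limiting frequency $\frac{p-1}{p(p+1)}$.
\end{theorem}

Theorem \ref{t:normal}, unlike the first two, depends on the following fact.

\begin{theorem}\label{t:irr}
For every $p\ge2$, the polynomial $S$ is irreducible over $\Q$. Equivalently, the derivative of $1+x+\dots+x^p$ is irreducible over $\Q$.
\end{theorem}

This is Filaseta's conjecture \cite[Conjecture 1]{BFLT}. It was known for a set of $p$ of density one, and in special cases such as $p$ a prime power or $p+1$ squarefree \cite{Borisov,BFLT}. We know of no earlier proof for all $p$.

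\section{Walking down the pile}\label{s:waves}

We first attach a value to the fixed point (subsection \ref{ss:roots}). This value governs the time that the averaging system takes to become constant (subsection \ref{ss:average}). From then on only waves and zeros can appear, and least action limits the number of zeros (subsection \ref{ss:zero}).

\subsection{Linking the slopes to the roots of $S$}\label{ss:roots}

We have $(1-x)S(x)=p-x-\dots-x^p$ and
$$Q(x):=(1-x)^2S(x)=x^{p+1}-(p+1)x+p .$$
The letter $\beta$ always denotes a root of $S$. From $Q(\beta)=0$ and $Q'(\beta)=(p+1)(\beta^p-1)$ we get
\begin{equation}\label{eq:roots}
\beta^p-1=p\Big(1-\frac1\beta\Big),\qquad S'(\beta)=\frac{p(p+1)}{\beta(\beta-1)} .
\end{equation}
In particular the roots are simple. As noted in \cite{PR}, the Enestr\"om--Kakeya theorem gives $r\ge p/(p-1)$. Hence $r^p>\e$.

Put $d_n=a_n-a_{n+1}$ and $Y_n=(d_{n-p},\dots,d_{n-1})$. Then \eqref{eq:shot} becomes
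\begin{equation}\label{eq:avg}
d_n=\frac{d_{n-p}+\dots+d_{n-1}}p-\frac{b_n}p,\qquad Y_0=(N,0,\dots,0,-a_0).
\end{equation}
Up to sign, this is the {\em averaging system} of \cite{PR}. In terms of the polynomial $B(x)=\sum_{n\ge0}b_nx^n$, it reads
\begin{equation}\label{eq:gf}
(1-x)S(x)\sum_{n\ge0}d_nx^n=I(x)-B(x),\qquad I(x)=N-a_0(1+x+\dots+x^{p-1}).
\end{equation}
Since $\beta+\dots+\beta^p=p$, it follows that
\begin{equation}\label{eq:value}
B(\beta)=I(\beta)=N-\frac{pa_0}\beta=N\Big(1-\frac1\beta\Big)+\frac{h_0}\beta .
\end{equation}
For example, when $p=2$ we have $\pi(24)=2\,1\,2\,1\,2\,0^\omega$ and $a_0=8$. The only root is $-2$, and $B(-2)=32=24+8$.

\subsection{The averaging system settles on time \dots}\label{ss:average}

\begin{proposition}\label{p:const}
There is an $n_1<\ell+13p$ such that $Y_{n_1}$ is a constant vector.
\end{proposition}

We compare $(d_n)$ with the unperturbed sequence $(u_n)$, defined by $u_n=d_n$ for $n<0$ and $u_n=(u_{n-p}+\dots+u_{n-1})/p$ for $n\ge0$. Let $M$ be the matrix that sends $(y_1,\dots,y_p)$ to $(y_2,\dots,y_p,\frac1p\sum y_i)$. Its eigenvalues are $1$ and the numbers $1/\beta$. Write $\osc Y$ for the largest entry of $Y$ minus the smallest. Two lemmas provide estimates that are uniform in $p$.

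\begin{lemma}\label{l:matrix}
We have $\osc(M^pY)\le\frac12\osc Y$ for all real $Y$, and $\sum_\beta|\beta|^{-2p}\le\e-1$.
\end{lemma}

\begin{proof}
The matrix $A=M^p$ has non-negative entries and row sums $1$. Its entries satisfy
$$A_{ij}=\frac1p\Big(\mathbf 1_{j\ge i}+\sum_{k<i}A_{kj}\Big)\qquad(1\le i,j\le p).$$
Thus $A_{ij}\ge1/p$ for $i\le j$, and then $A_{ij}\ge j/p^2$ for all $i$. All rows therefore share a common part of mass $\sum_j j/p^2>1/2$, which gives the first claim.

By induction on $i$ we also have $A_{ij}\le\frac1p(1+\frac1p)^{i-1}<\e/p$, so $\sum_{i,j}A_{ij}^2\le\e$. By Schur's inequality, this sum is at least the sum of the squared moduli of the eigenvalues of $A$, which is $1+\sum_\beta|\beta|^{-2p}$.
\end{proof}

\begin{lemma}\label{l:linear}
There is a real $c$ such that $|u_n-c|<1/4$ for all $n\ge\ell+6p$.
\end{lemma}

\begin{proof}
As in \eqref{eq:gf}, $\sum_{n\ge0}u_nx^n=I(x)/((1-x)S(x))$. Expanding in partial fractions and using \eqref{eq:roots} and \eqref{eq:value}, we find
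$$u_n=c+\frac1{p(p+1)}\sum_\beta B(\beta)\beta^{-n}\qquad(n\ge0),$$
where $c$ comes from the pole at $1$. The slopes are at most $p$, so $N\ge h_0^2/(2p)$. Hence $h_0\le\sqrt{2pN}\le N/p+p^2/2$. By \eqref{eq:roots}, \eqref{eq:value} and $|\beta|^p>2$,
$$|B(\beta)|\le\frac Np\big(|\beta|^p+1\big)+h_0\le2|\beta|^p\Big(\frac Np+p^2\Big)=2p^2|\beta|^pr^\ell .$$
For $n\ge\ell+6p$, Lemma \ref{l:matrix} now gives
$$|u_n-c|\le2r^{\ell+3p-n}\sum_\beta|\beta|^{-2p}\le2(\e-1)\e^{-3}<\tfrac14 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:const}]
Let $D_n=M^nY_0-Y_n$. Then $D_0=0$, and $D_{n+1}$ is $MD_n$ with $b_n/p\in[0,1]$ added to its last entry. By induction on $i$, the $i$-th entry of $D_{n+p}-M^pD_n$ lies between $0$ and $(1+1/p)^{i-1}<\e$. Lemma \ref{l:matrix} gives $\osc D_{n+p}\le\frac12\osc D_n+\e$. So $\osc D_n\le2\e$ whenever $p$ divides $n$.

Let $n_0$ be the multiple of $p$ with $\ell+7p\le n_0<\ell+8p$. By Lemma \ref{l:linear}, $\osc Y_{n_0}\le2\e+\frac12<6$. The entries are integers, so $\osc Y_{n_0}\le5$.

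We finish with an argument of \cite{PR}. If $Y_n$ is not constant, its mean lies strictly between its extreme entries. Since $d_n$ is an integer, \eqref{eq:avg} gives
\begin{equation}\label{eq:squeeze}
\min Y_n\le d_n<\max Y_n .
\end{equation}
So in $p$ steps we either meet a constant vector or lower the oscillation by at least $1$. A constant vector therefore appears by step $n_0+5p$.
\end{proof}

\subsection{\dots and leaves room for a single zero}\label{ss:zero}

The next lemma exhibits a forbidden subconfiguration, in the spirit of Dhar \cite{Dhar}. It replaces the study of avalanches in \cite{PR}, and it will also apply to the initial segment.

\begin{lemma}\label{l:forbidden}
There are no indices $i\ge0$ and $j\ge i+p$ such that
$$b_i,\dots,b_{i+p-1}<p,\qquad b_j=0,\qquad a_i,\dots,a_j\ge1 .$$
\end{lemma}

\begin{proof}
Subtract $1$ from each of $a_i,\dots,a_j$ and recompute the slopes by \eqref{eq:shot}. No slope outside $[i,j]$ increases. The slope at $n$ increases by $1$ for $i\le n<i+p$, is unchanged for $i+p\le n<j$, and increases by $p$ for $n=j$. All slopes are still at most $p$, which contradicts the least action principle.
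\end{proof}

\begin{lemma}\label{l:waves}
Suppose that $Y_{n_1}$ is constant. Then $L\le n_1+p$. Moreover, if $j\ge n_1$ is a non-empty column with $b_j=0$, then $a_{n_1},\dots,a_j\ge1$.
\end{lemma}

\begin{proof}
The first step is again from \cite{PR}. If $Y_n=(c,\dots,c)$, then $b_n$ is $0$ or $p$ by \eqref{eq:avg}. If $b_n=0$, then $Y_{n+1}=Y_n$. If $b_n=p$, then $d_n=c-1$, and \eqref{eq:squeeze} forces $d_{n+1}=\dots=d_{n+p-1}=c-1$. In that case $b_n\cdots b_{n+p-1}=W$ and $Y_{n+p}$ is constant. So from column $n_1$ on, $\pi(N)$ is a concatenation of zeros and waves. On this range $(d_n)$ is non-increasing, and it drops by $1$ at the start of each wave.

If there is no wave, we are done. Otherwise let the first wave start at $n_2$ and the last at $n_3$. The sequence $(d_n)$ is eventually zero, so $d_n\ge1$ for $n_1\le n<n_3$. Hence $a_n=\sum_{k\ge n}d_k\ge1$ for these $n$. This proves the second claim, and lets us apply Lemma \ref{l:forbidden} inside $[n_1,n_3)$.

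That lemma excludes $p+1$ consecutive zeros, so $n_2\le n_1+p$. If a zero occurs between $n_2$ and $n_3$, the first one ends the factor $(p-1)\cdots1\,0$, which consists of $p$ letters smaller than $p$. So no other zero occurs before $n_3$. Therefore $L\le n_2$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:onset} and Theorem \ref{t:tail}}

\begin{proof}[Proof of Theorem \ref{t:onset}]
The upper bound follows from Proposition \ref{p:const} and Lemma \ref{l:waves}.

For the lower bound, take a root with $|\beta|=r$. A wave starting at column $n$ contributes $\beta^nS(\beta)=0$ to $B(\beta)$, so $B(\beta)=\sum_{n<L}b_n\beta^n$. Using \eqref{eq:value}, $pa_0\le N$ and $r\ge p/(p-1)$, we obtain
$$\frac Np\le N\Big(1-\frac1r\Big)\le|B(\beta)|\le p\,\frac{r^L-1}{r-1}\le p^2(r^L-1).$$
Hence $r^L\ge1+N/p^3$.
\end{proof}

\begin{remark}
An error term of order $p$ is necessary. For $N=p+1$ we have $\pi(N)=0^p\,1\,0^\omega$, so $L=p+1$, whereas $\ell<1$.
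\end{remark}

\begin{proof}[Proof of Theorem \ref{t:tail}]
Either $b_Lb_{L+1}\cdots\in W^*0W^y0^\omega$ with $y\ge1$, or it lies in $W^*0^\omega$ and we set $y=0$. Define $m'$ so that the number of non-empty columns is $m'+1$ in the first case and $m'$ in the second.

Replace the initial segment by the last $L$ letters of $\cdots WWW$. Read from right to left, the new pile has heights $H(1),\dots,H(m')$, with $H(py)$ repeated if $y\ge1$. Its number of grains is
$$N'=T(m')+\tfrac{p(p+1)}2\,y,\qquad\text{where}\quad0\le\tfrac{p(p+1)}2\,y=H(py)<H(m'+1).$$
Since $N=\sum_i(i+1)b_i$ and $h_0=\sum_ib_i$, Theorem \ref{t:onset} gives
$$|N-N'|\le pL^2\le E,\qquad|h_0-H(m')|\le pL .$$
If $N$ is generic, then $T(m)<N'<T(m+1)$. This forces $m'=m$ and $y\ge1$, and gives the stated bound on $y$.

For fixed $p$ we have $H(k)=\frac{p+1}2k+\O(1)$ and $T(k)=\frac{p+1}4k^2+\O(k)$. So for every $N\ge2$ we have $N=\frac{p+1}4m'^2+\O(m'+\log^2N)$. The last two estimates follow.
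\end{proof}

\section{Before the waves}\label{s:before}

In this section $p$ is fixed, and constants may depend on it. The proof of Theorem \ref{t:normal} has three steps:
\begin{enumerate}
\item the initial segment avoids the words $u$ with $\mu(u)=0$ (subsection \ref{ss:left});
\item its digits determine a point that is equidistributed on a torus (subsection \ref{ss:torus});
\item hence no word of length $k$ has probability much above $p^{-k}$, and this forces the law $\mu$ (subsection \ref{ss:law}).
\end{enumerate}
Exponential sums are a standard tool for counting digit patterns in non-integer bases; see for example \cite{MP,MST}. Here the digit set is redundant, and we have no rule for recovering the digits from the point. The third step makes such a rule unnecessary.

\subsection{A forbidden pattern \dots}\label{ss:left}

\begin{lemma}\label{l:left}
If $N$ is generic and large enough, the initial segment does not contain $p$ consecutive letters smaller than $p$.
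\end{lemma}

\begin{proof}
Take $n_1=\O(\log N)$ from Proposition \ref{p:const}, and suppose that $a_i=0$ for some $0\le i\le n_1$. By \eqref{eq:shot} we have $pa_{n+1}\le p+(p+1)a_n$, so $a_i,\dots,a_{i+p-1}$ are $\O(1)$. Column $i+p$ has then received only $\O(1)$ grains. But $h_{i+p}\ge h_0-p(i+p)$, which tends to infinity by Theorem \ref{t:tail}. So $a_0,\dots,a_{n_1}\ge1$ for large $N$.

Theorem \ref{t:tail} also provides a non-empty column $j\ge L$ with $b_j=0$. With Lemma \ref{l:waves} we get $a_0,\dots,a_j\ge1$. Now apply Lemma \ref{l:forbidden}.
\end{proof}

\subsection{\dots and an equidistributed point \dots}\label{ss:torus}

\begin{lemma}\label{l:dominant}
The roots of $S$ of modulus $r$ are either a single real root, or a single pair $r\e^{\pm\mathrm i\theta}$ with $\theta/\pi$ irrational.
\end{lemma}

\begin{proof}
When $|\beta|=r$, the equation $r^{p+1}=|(p+1)\beta-p|$ determines the real part of $\beta$. So $\beta$ is unique up to conjugation.

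Suppose that $\zeta=\bar\beta/\beta$ is a root of unity. Every root of $S$ satisfies $\beta^{p+1}=1+(p+1)(\beta-1)$. Hence $\zeta^{p+1}\equiv\zeta^{p+1}\beta^{p+1}=\bar\beta^{p+1}\equiv1$ modulo $p+1$, in the ring of algebraic integers. The algebraic integer $(\zeta^{p+1}-1)/(p+1)$ has all its conjugates of modulus at most $2/3$, so it is zero. Thus $\bar\beta^{p+1}=\beta^{p+1}$, and the equation above gives $\bar\beta=\beta$.
\end{proof}

Let $V=\R[x]/(S)$, and let $\Lambda=\Z[x]/(S)$, which is a lattice in $V$. Multiplication by $x$ on $V$ has eigenvalues $\beta$ and determinant $\pm p$. For a large integer $X$, put $n_X=\lfloor\log X/\log r\rfloor$. Choose $N\in\{1,\dots,X\}$ and $n\in\{1,\dots,n_X\}$ uniformly and independently, and set
$$Z=x^{-n}B(x)\bmod\Lambda ,$$
where $B$ is the polynomial of $\pi(N)$.

\begin{proposition}\label{p:equi}
As $X\to\infty$, the law of $Z$ converges weakly to the Haar probability measure on $V/\Lambda$.
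\end{proposition}

\begin{proof}
Let $\xi$ be a non-zero linear form on $V$ with $\xi(\Lambda)\subset\Z$. By Weyl's criterion, it suffices to show that the expectation of $\e^{2\pi\mathrm i\xi(Z)}$ tends to $0$.

By Theorem \ref{t:irr}, $\Q[x]/(S)$ is a number field. On it, $\xi$ has the form $z\mapsto\mathrm{Tr}(\eta z)$ with $\eta\ne0$. Therefore $\xi(x^{-n})=\sum_\beta\eta_\beta\beta^{-n}$, where the $\eta_\beta$ are the conjugates of $\eta$, and none of them vanishes. By \eqref{eq:value},
$$\xi(Z)\equiv s_nN+t_nh_0\pmod1,\qquad s_n=\sum_\beta\eta_\beta\Big(1-\frac1\beta\Big)\beta^{-n},\quad t_n=\sum_\beta\eta_\beta\beta^{-n-1}.$$
Both $s_n$ and $t_n$ are $\O(r^{-n})$. By Lemma \ref{l:dominant}, either $r^n|s_n|$ has a positive limit, or $r^ns_n=C\cos(n\theta+\psi)+o(1)$ with $C\neq0$ and $\theta/\pi$ irrational. In both cases, $|s_n|\ge r^{-n}/n$ for a set of $n$ of density one.

Fix $\delta>0$, and take $n$ in this set with $\delta n_X\le n\le(1-\delta)n_X$. By Theorem \ref{t:tail}, the phase $s_nN+t_nh_0$ differs by $\O(X^{-\delta}\log X)$ from
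$$g(N)=s_nN+t_n\sqrt{(p+1)N}.$$
On $[\sqrt X,X]$, the derivative $g'$ is monotone and equals $s_n+\O(r^{-n}X^{-1/4})$. So $|s_n|/2\le|g'|\le1/2$ there, once $X$ is large.

The Kusmin--Landau inequality \cite[Theorem 2.1]{GrKo} states that if $g'$ is monotone on an interval and stays at distance at least $\lambda$ from $\Z$, then the sum of $\e^{2\pi\mathrm ig(N)}$ over the integers of that interval is $\O(1/\lambda)$. Here it gives
$$\sum_{\sqrt X\le N\le X}\e^{2\pi\mathrm ig(N)}=\O(nr^n)=\O(X^{1-\delta}\log X),$$
uniformly in these $n$. The remaining pairs $(N,n)$ have probability at most $2\delta+o(1)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{\dots leave one possible law: proof of Theorem \ref{t:normal}}\label{ss:law}

Keep $N$ and $n$ random as above. Fix $k$, and let $U=b_{n-k}\cdots b_{n-1}$. We ignore the event $n<k$, whose probability tends to $0$. We claim that there is a constant $C$, independent of $k$, such that
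\begin{equation}\label{eq:dom}
\limsup_{X\to\infty}\ \mathbb P(U=u)\le C\mu(u)\qquad\text{for every word $u$ of length $k$.}
\end{equation}

If $u$ contains $p$ consecutive letters smaller than $p$, the left side is $0$ by Lemma \ref{l:left}. Otherwise the word $p\,u$ is a concatenation of blocks. A block starts at a given place with probability $2/(p+1)$, so
$$\mu(u)\ge\frac2{p+1}\,p^{-k-1}.$$
Let $\mathcal K\subset V$ be the set of all sums $\sum_{j\ge1}c_jx^{-j}$ with $c_j\in\{0,\dots,p\}$. It is compact because $r>1$. Non-negative powers of $x$ lie in $\Lambda$, so
$$Z=\sum_{j=1}^nb_{n-j}\,x^{-j}\bmod\Lambda .$$
On the event $U=u$, the point $Z$ therefore lies in the image of a translate of $x^{-k}\mathcal K$ that depends only on $u$. This image is closed. Its Haar measure is at most $p^{-k}\operatorname{vol}(\mathcal K)$, where volume is normalised so that $\Lambda$ has covolume $1$. Proposition \ref{p:equi} gives $\limsup\mathbb P(U=u)\le p^{-k}\operatorname{vol}(\mathcal K)$, and \eqref{eq:dom} follows.

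Let $\varphi(u)$ be the number of occurrences of $w$ in $u$, divided by the length of $u$. By \eqref{eq:dom},
$$\limsup_{X\to\infty}\ \mathbb E\,|\varphi(U)-\mu(w)|\le C\sum_{|u|=k}\mu(u)\,|\varphi(u)-\mu(w)| .$$
The block process is ergodic, since the current letter together with its position in its block is an irreducible finite Markov chain. So the right side tends to $0$ as $k\to\infty$.

For fixed $N$, the average of $\varphi(U)$ over $n$ differs from $\varphi(b_0\cdots b_{n_X-1})$ by $\O(|w|/k+k/n_X)$. Letting $X$ and then $k$ tend to infinity, we get
$$\mathbb E\,|\varphi(b_0\cdots b_{n_X-1})-\mu(w)|\longrightarrow0 .$$
For $X/\log X\le N\le X$, Theorem \ref{t:onset} gives $L(N)=n_X+\O(\log\log X)$. We may therefore replace $n_X$ by $L(N)$ in this limit. Markov's inequality completes the proof. \qed

\section{Concluding discussion}

For almost all $N$, the fixed point has two phases. The first has the statistics of a random sequence of entropy $\log p$, and the second is periodic apart from one zero. They meet at column $\log N/\log r+\O(1)$. Both have mean slope $(p+1)/2$, so the change is invisible in the overall profile of the pile. They are also linked: the isolated zero among the waves is what forces a slope $p$ in every $p$ consecutive columns of the initial segment.

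Two questions remain open. Theorem \ref{t:normal} gives no rate, and it says nothing about a particular $N$. Theorem \ref{t:tail} locates the zero only within $\O(\log^2N)$ columns. The discrepancy is a weighted sum of the initial slopes, and it would be interesting to know whether it obeys a central limit theorem.

\appendix

\section{The polynomial $S$ is irreducible}\label{a:irr}

The use of Newton polygons for this polynomial, and of the sum $\sum(\beta-1/\beta)$ in Lemma \ref{l:trace}, comes from \cite{Borisov,BFLT}. Discriminants of factors are also considered in \cite{Borisov}. What we add is the two-sided estimate of a resultant in Lemma \ref{l:res}. Comparing two bounds on the resultant of hypothetical factors is also the strategy of Deng's preprint on Legendre polynomials \cite{Deng}. No result of these papers is assumed.

Suppose that $S=FG$, with $F,G\in\Z[x]$ monic and non-constant. By \eqref{eq:roots}, the complex roots of $S$ satisfy
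$$1<|\beta|<\rho:=(2p+1)^{1/p}.$$
None of them is a positive real number, so $F(0),G(0)\ge2$ and $F(1),G(1)\ge1$. We have $F(0)G(0)=p$ and $F'(0)G(0)+F(0)G'(0)=p-1$. Hence $F(0)$ is coprime to both $G(0)$ and $F'(0)$, and likewise with $F$ and $G$ exchanged. Let $f<g$ be the two constant terms. Then $p=fg\ge6$.

\subsection{The roots at a prime dividing $p(p+1)$}

Let $q$ be a prime, and let $q^t$, with $t\ge1$, be the exact power of $q$ dividing $p(p+1)$. Let $\nu\in\{p,p+1\}$ be the multiple of $q$. Let $K$ be the unramified extension of $\Q_q$ generated by the roots of unity $\zeta$ of order dividing $\nu/q^t$. We work in an algebraic closure of $K$, with valuation $v(q)=1$.

Modulo $q$, the polynomial $Q$ is $x^\nu-1$ or $x(x^\nu-1)$. So at most one root of $S$ is a non-unit. Every other root is $\zeta(1+y)$ with $v(y)>0$, for a unique $\zeta$ which we call its {\em class}. For a given class, put
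$$n_1=\begin{cases}q&\text{if }\zeta\ne1,\\q-2&\text{if }\zeta=1,\end{cases}\qquad n_i=q^i-q^{i-1}\quad(2\le i\le t).$$

\begin{lemma}\label{l:levels}
The roots of $S$ in a class can be divided into {\em levels} $1,\dots,t$ so that:
\begin{enumerate}
\item level $i$ has $n_i$ roots, each with $v(y)=1/n_i$ (it is empty if $n_i=0$);
\item each level lies entirely in $F$ or entirely in $G$;
\item if levels $i<j$ lie in different factors, the sum of $v(\beta-\beta')$ over $\beta$ in level $i$ and $\beta'$ in level $j$ is at most $n_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $Q(\zeta(1+y))$ in powers of $y$. The constant term is $\nu(1-\zeta)$. The coefficient of $y$ is $(p+1)(\zeta^{p+1}-\zeta)$, which has valuation at least $t$. For $j\ge2$, the coefficient of $y^j$ is $\zeta^{p+1}\binom{p+1}j$.

The number $\binom{\nu-1}i$ is a unit for $i<q^t$. So for $2\le j\le q^t$, the valuation of $\binom{p+1}j$ is $t-v(j)$ if $\nu=p+1$, and $t-v(j(j-1))$ if $\nu=p$. For $\zeta\ne1$, the descending part of the Newton polygon therefore joins
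$$(0,t),\ (q,t-1),\ (q^2,t-2),\ \dots,\ (q^t,0).$$
For $\zeta=1$, the factor $y^2$ accounts for the double root $1$ of $Q$. The point $(0,t)$ is then replaced by $(2,t)$ if $q$ is odd, and omitted if $q=2$.

The segments have height $1$ and lengths $n_i$. A segment whose slope occurs only once corresponds to an irreducible factor over $K$, and we take its roots as a level. If $0<n_i<n_j$, then $v(\beta-\beta')=1/n_j$ for each of the $n_in_j$ pairs in the third claim, which gives the sum $n_i$.

Two slopes coincide only if $q=2$, $\zeta\neq1$ and $t\ge2$. Then $n_1=n_2=2$, and four roots have $v(y)=1/2$. If all four lie in the same factor, divide them into two pairs arbitrarily. Otherwise, since each has even degree over $K$, they form two conjugate pairs, one in each factor. Take these as levels $1$ and $2$, and let $\beta,\beta^*$ be level $1$. By \eqref{eq:roots}, $\sum_{\beta'\ne\beta}v(\beta-\beta')=v(S'(\beta))=t$. Each of the levels $3,\dots,t$ contributes $1$ to this sum. Also $v(\beta-\beta^*)=v(2y-(y+y^*))\ge1$, because $y+y^*\in K$ has positive valuation. So level $2$ contributes at most $1$. The same holds for $\beta^*$, and the total is at most $2=n_1$.
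\end{proof}

\subsection{Two inequalities}

\begin{lemma}\label{l:trace}
Let $\Pi$ be the product of the primes dividing $(p+1)g$. Then $\Pi\le2.1f\log f$. Consequently $f=5$ or $f\ge7$, and $p\ge35$.
\end{lemma}

\begin{proof}
Name the factors so that $F(0)=f$, and consider
$$J=f\sum_{F(\beta)=0}\Big(\beta-\frac1\beta\Big)=f\sum_{F(\beta)=0}\beta+F'(0).$$
This is an integer coprime to $f$, so $J\ne0$.

Let $q$ be a prime dividing $\Pi$. Since $q\nmid f$, the roots of $F$ are $q$-adic units. A root of class $\zeta$ contributes $\zeta-1/\zeta$ to the sum, modulo the maximal ideal. This is zero for $\zeta=1$. For $\zeta\neq1$, the number of roots of $F$ in the class is a multiple of $q$, by Lemma \ref{l:levels}. So $q\mid J$, and $\Pi\le|J|$.

The complex roots of $F$ are closed under conjugation and satisfy $0<\log|\beta|<\frac16\log13<0.43$. Since $2\sinh z\le2.1z$ on $[0,0.43]$,
$$|J|=f\,\Big|\sum\Big(\beta-\frac1{\bar\beta}\Big)\Big|\le f\sum\Big(|\beta|-\frac1{|\beta|}\Big)\le2.1f\sum\log|\beta|=2.1f\log f .$$

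Finally, $\Pi$ has at least two prime factors and is coprime to $f$. For $f=2,3,4,6$ this gives $\Pi\ge15,10,15,35$ respectively, which violates the bound. So does $(f,g)=(5,6)$, where $\Pi=186$.
\end{proof}

Let $P$ be the product of the primes $q$ such that $q^2\mid p(p+1)$, and put
$$\Phi(f,p)=\log f\,\Big(1-\frac{\log f}{\log(2p+1)}\Big).$$
This function increases with $p$, and it increases with $f$ as long as $f^2\le2p+1$.

\begin{lemma}\label{l:res}
We have
\begin{equation}\label{eq:key}
\Phi(f,p)\le\sum_{q\mid P}\frac{q\log q}{q^2-1}+\frac3{4P},
\end{equation}
where the sum is over primes.
\end{lemma}

\begin{proof}
This time, name the factors so that $k=\deg F\le(p-1)/2$. We bound the positive integer $\Delta=F(1)\,|\Res(F,G)|$ from both sides.

\smallskip\noindent{\em Lower bound.} Multiplying the formula for $S'(\beta)$ in \eqref{eq:roots} over the roots of $F$ gives
\begin{equation}\label{eq:prod}
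F(0)\,|\disc F|\,\Delta=\big(p(p+1)\big)^k .
\end{equation}
Hadamard's inequality for the Vandermonde matrix of the numbers $\beta/\rho$ gives $|\disc F|\le k^k\rho^{k(k-1)}$. Moreover $f\le F(0)\le\rho^k$ and $p(p+1)/k>2p+1=\rho^p$. Hence $\Delta\ge\rho^{k(p-k)}$. The number $z=k\log\rho$ lies between $\log f$ and $\frac12\log(2p+1)$, so
$$\frac{\log\Delta}p\ge z\Big(1-\frac z{\log(2p+1)}\Big)\ge\Phi(f,p).$$

\smallskip\noindent{\em Upper bound.} By \eqref{eq:prod}, every prime $q$ dividing $\Delta$ divides $p(p+1)$. Fix such a prime and use Lemma \ref{l:levels}. Only pairs of roots in the same class contribute to $v(\Res(F,G))$. The valuation $v(F(1))$ is the number of non-empty levels of class $1$ that lie in $F$. In particular, $v(\Delta)\le1$ when $t=1$.

Now let $t\ge2$ and fix a class. Let $c_l$ be the number of pairs of levels $i<j$, with $i\ge l$, that lie in different factors. With $n_0=0$, the class contributes at most $\sum_{l=1}^t(n_l-n_{l-1})c_l$ to $v(\Res(F,G))$. The differences $n_l-n_{l-1}$ are non-negative. All the $c_l$ are largest when the levels alternate between $F$ and $G$, since every final run of levels is then split as evenly as possible. So the contribution is at most
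$$\sum_{i=1}^tn_i\Big\lceil\frac{t-i}2\Big\rceil=\sum_{j}(n_1+\dots+n_j),$$
where $j$ runs over the $\lfloor t/2\rfloor$ positive values among $t-1,t-3,\dots$. Put $\Sigma=\sum_jq^j$, over the same values. The bound equals $\Sigma$ for $\zeta\ne1$, and $\Sigma-2\lfloor t/2\rfloor$ for $\zeta=1$.

Class $1$ still contributes at most $\Sigma$ when $v(F(1))$ is included. Indeed, if all its roots lie in $F$, it contributes nothing to the resultant, and $v(F(1))\le t\le q^{t-1}\le\Sigma$. Otherwise $v(F(1))\le t-1\le2\lfloor t/2\rfloor$. Summing over the $\nu/q^t$ classes,
$$v(\Delta)\le\frac\nu{q^t}\,\Sigma\le\frac\nu{q^t}\cdot\frac{q^{t+1}-q}{q^2-1}\le\frac{(\nu-1)q}{q^2-1}\le\frac{pq}{q^2-1}.$$
The primes with $t=1$ have product at most $p(p+1)/P^2$. Therefore
$$\frac{\log\Delta}p\le\sum_{q\mid P}\frac{q\log q}{q^2-1}+\frac1p\log\frac{p(p+1)}{P^2}.$$
Since $\log z\le\frac2\e\sqrt z$ for all $z>0$, and $p\ge35$, the last term is at most $3/(4P)$.
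\end{proof}

\subsection{Proof of Theorem \ref{t:irr}}

Let $s$ be the number of primes dividing $P$. For each such prime $q$, either $q\mid\Pi$ or $q^2\mid f$. By Lemma \ref{l:trace},
\begin{equation}\label{eq:P}
P\le\Pi\sqrt f\le2.1f^{3/2}\log f\le1.6f^2 .
\end{equation}
The function $q\log q/(q^2-1)$ is decreasing. So, for given $s$, the right side of \eqref{eq:key} is largest when $P$ is the product of the first $s$ primes. This gives the following upper bounds.
$$\begin{array}{c|cccccc}
s&0&1&2&3&4&5\\\hline
\text{right side of \eqref{eq:key}}&0.75&0.838&0.9991&1.235&1.497&1.714
\end{array}$$
In each case the left side is larger.
\begin{itemize}
\item If $s\le2$, Lemma \ref{l:trace} gives $\Phi(f,p)\ge\Phi(5,35)>1.001$.
\item If $s=3$, then $f$ is neither $5$ nor $7$, since otherwise $30\le P\le\Pi<29$. So $f\ge8$. The pair $(f,g)=(8,9)$ has $s=2$, so $p\ge88$. Hence $\Phi(f,p)\ge\Phi(8,88)>1.244$.
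\item If $s=4$, then $P\ge210$, and \eqref{eq:P} gives $f\ge12$. The number $p(p+1)$ is a multiple of $P^2$ and is not a square, so it is at least $2\cdot210^2$. Thus $p\ge297$, and $\Phi(f,p)\ge\Phi(12,297)>1.518$.
\item If $s\ge5$, then $f^2<p$ and \eqref{eq:P} give $\Phi(f,p)>\frac12\log f\ge\frac14\log(P/1.6)$. For $s=5$ this is at least $\frac14\log(2310/1.6)>1.81$. Each further prime $q\ge13$ adds $\frac14\log q$ to this lower bound, and less than that to the upper bound.
\end{itemize}
This contradicts Lemma \ref{l:res}. So no factorisation exists, and $S$ is irreducible over $\Q$ by Gauss's lemma. The derivative of $1+x+\dots+x^p$ is the reciprocal polynomial $x^{p-1}S(1/x)$, so it is irreducible too. \qed

\end{document}
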